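\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}

\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\K{\mathcal{K}}
\def\VV{\mathscr{V}}
\def\GG{\mathscr{G}}
\def\quasi{\preccurlyeq_{q}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Beurling--Malliavin Theory for Partial Isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the two theorems of Beurling and Malliavin for all model spaces whose phase satisfies a local doubling condition. The phase may grow arbitrarily fast, and the boundary spectrum may be any nonempty closed null set. The density theorem was previously known for phases of power growth, by work of Makarov and Poltoratski. As a consequence, an explicit density determines, except at its critical value, which partial isometries with inner Liv\v{s}ic function lie below a given one of this kind in the multiplier order of Garcia, Martin, and Ross. For arbitrary inner functions we show that this order is determined by zero sets and coincides with Poltoratski's Toeplitz order.

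\vspace{5mm}\noindent{\it Key words and phrases}: partial isometries, model spaces, multipliers, Toeplitz kernels, Beurling--Malliavin density, doubling weights
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with deciding, from their characteristic functions, whether one partial isometry lies below another, and with the problem about Toeplitz kernels to which this leads.

Garcia, Martin, and Ross \cite{GMR} introduced a pre-order $\quasi$ on completely non-unitary partial isometries and asked when $A \quasi B$. If $A$ and $B$ have indices $(1,1)$ and inner Liv\v{s}ic functions $u$ and $v$, they showed that this happens precisely when there is a nonzero multiplier from the model space $\K_u$ into $\K_v$. Fricain, Hartmann, and Ross \cite{FHR} described the multipliers in terms of a Toeplitz kernel, which leaves the question of when there are any.

For $v(z) = e^{iz}$ on the upper half plane, the nontriviality of such kernels is the subject of the theorems of Beurling and Malliavin \cite{BM1,BM2}; see \cite{FR} for the application to multipliers. Makarov and Poltoratski \cite[\S1.3]{MP} posed the problem of computing
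\begin{equation}\label{radius}
\inf\{t > 0 : \Ker T_{u \overline{v}^{t}} \ne \{0\}\}
\end{equation}
for general meromorphic inner functions, and solved it when $|v'(x)| \asymp |x|^{\kappa}$ at infinity with $\kappa \ge 0$. Power growth is still the hypothesis in the recent account \cite[Lecture 12]{Pol26}. For locally doubling phases, Bergman \cite{Berg} gave a sufficient condition for zero sets in terms of a Beurling upper density. Analogues of the multiplier theorem for particular classes of model spaces are surveyed in \cite{BeH}.

We compute \eqref{radius} whenever $|v'|$ is uniformly doubling on the arcs of $\T$ with center $\zeta$ and radius $\eta|v'(\zeta)|^{-1/2}$, for some $\eta>0$. Such functions will be called \emph{regular}. On the line, the class includes every meromorphic inner function for which $|v'|$ is a doubling weight bounded away from zero, as well as those with $|v'|\asymp e^{|x|}$ or $|v'|\asymp\exp e^{|x|}$. On the circle, the boundary spectrum can be any nonempty closed null set.

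Our results are the following. (i) If $v$ is regular and $u$ is an inner function whose boundary spectrum lies in that of $v$, then \eqref{radius} is the supremum of those $d$ for which there are disjoint arcs $I_j$, with closures off the spectrum of $v$, satisfying
$$\sum_j |I_j| \int_{I_j} |v'| = \infty, \qquad \int_{I_j} |u'| \ge d \int_{I_j} |v'|.$$
For all other inner $u$ it is infinite (Theorem \ref{main}). We have $A \quasi B$ when this number is less than one, and $A \not\quasi B$ when it is greater than one (Corollary \ref{order}). (ii) If $v$ is regular, $\Omega \ge 0$, and $|\Omega'| \le C|v'|$, then $\K_v$ contains a nonzero $f$ with $|f| \le e^{-\Omega}$ if and only if $\Omega$ is integrable (Theorem \ref{majorant}). (iii) For arbitrary inner $u$ and $v$, we have $A \quasi B$ if and only if every set of uniqueness for $\K_v$ is one for $\K_u$ (Theorem \ref{zeros}). The formula in (i) fails for general $v$ (Example \ref{irregular}). The criterion in (iii) needs no regularity and covers the critical case, but it is not a metric one.

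Our proofs do not use the classical theorems. They rest on one inequality (Theorem \ref{key}), which says that certain subharmonic test functions have Lipschitz majorants with almost the same weighted integral. Several of the surrounding ideas are due to others. Duality with subharmonic test functions was used in this subject by Khabibullin \cite{Kh} and, in the form of superharmonic majorants, by Koosis \cite{K94}. The function $\rho$ of Section \ref{S:test} appears in \cite{K94}, where it is traced to Beurling. The smallness hypothesis in Theorem \ref{key} has a precedent in the estimates by logarithmic sums in \cite{K66,Ped}. Attaching power tails to large intervals, as we do twice, is modeled on Nazarov's regularization in \cite{MNH}.

\section{Partial isometries and model spaces}

Let $\VV_1$ be the class of completely non-unitary partial isometries with deficiency indices $(1,1)$.

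\begin{Definition}
For $A, B \in \VV_1$, write $A \quasi B$ if there is a bounded injective operator $X$ that maps $(\Ker A)^{\perp}$ into $(\Ker B)^{\perp}$ and satisfies $XA = BX$ on $(\Ker A)^{\perp}$. Write $A \sim_q B$ if $A \quasi B$ and $B \quasi A$.
\end{Definition}

For inner $u$ let $\K_u = \{f \in H^2 : u\overline{zf} \in H^2\}$. A \emph{multiplier} from $\K_u$ to $\K_v$ is an analytic function $\phi$ on $\D$ with $\phi \K_u \subset \K_v$. We write $N^+$ for the Smirnov class and $T_h$ for the Toeplitz operator with symbol $h$, and we refer to \cite{Gar} for standard facts about Hardy spaces.

\begin{Proposition}\label{known}
Let $u$ and $v$ be nonconstant inner functions.
\begin{enumerate}
\item If $A, B \in \VV_1$ have Liv\v{s}ic functions $u$ and $v$, then $A \quasi B$ if and only if there is a nonzero multiplier from $\K_u$ to $\K_v$.
\item Every multiplier $\phi$ from $\K_u$ to $\K_v$ satisfies $\phi \in H^2$ and $v\overline{u\phi} \in H^2$.
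\item If $\phi \in H^2$, $v\overline{u\phi} \in H^2$, $f \in \K_u$, and either $\phi$ or $f$ is bounded, then $\phi f \in \K_v$.
\end{enumerate}
\end{Proposition}

Statement (1) is in \cite[\S8]{GMR}, statement (2) is in \cite[\S\S2--3]{FHR}, and (3) follows from the identity $v\overline{z\phi f} = (v\overline{u\phi})(u\overline{zf})$.

We identify $\T$ with $\R/2\pi\Z$ and regard functions and sets on $\T$ as periodic objects on $\R$. Integrals are over one period unless indicated otherwise. Put $\Delta(x,r) = (x-r,x+r)$, and let $kI$ be the interval concentric with $I$ and $k$ times as long. Let
$$P_yG(x) = \frac{1}{\pi}\int_{\R} \frac{y\,G(t)}{(x-t)^2+y^2}\,dt, \qquad P_0G=G,$$
which is the harmonic extension of $G$ evaluated at $e^{ix-y}$. Let $\Lambda G = (\widetilde{G})'$, where the tilde denotes conjugation. Thus $\Lambda e^{inx} = |n|e^{inx}$ and $\partial_y P_y = -P_y\Lambda$.

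If $u$ has zeros $a_n$ and singular measure $\mu$, we set
\begin{equation}\label{derivative}
|u'|(x) = \sum_n \frac{1-|a_n|^2}{|e^{ix}-a_n|^2} + 2\int_{\T} \frac{d\mu(\xi)}{|e^{ix}-\xi|^2} \in [0,\infty].
\end{equation}
This function is locally integrable on an open arc exactly when $u$ is analytic across that arc, and it is then the derivative of $\arg u$ there.

\section{Regular phases}

Fix a nonempty closed set $\Sigma \subset \T$ of measure zero and let $U = \T \setminus \Sigma$. For a positive continuous function $w$ on $U$, put $d\sigma = w\,dx$.

\begin{Definition}
The weight $w$ is \emph{regular} if there are $\eta, M > 0$ such that, for each $x \in U$, the interval $\Delta(x,\eta w(x)^{-1/2})$ lies in $U$ and $\sigma(I) \le M\sigma(J)$ for all adjacent subintervals $I,J$ of it having equal length. A unimodular function $v = e^{i\psi}$, with $\psi \in C^1(U)$, is \emph{regular} if $w = \psi'$ is regular. In this case we put $v^t = e^{it\psi}$.
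\end{Definition}

For inner $v$ one takes $\Sigma$ to be the boundary spectrum and $w = |v'|$. Any continuous weight comparable to a regular one is regular. In particular, regularity is preserved by Frostman shifts, so the normalization $v(0)=0$ of a Liv\v{s}ic function is no restriction.

\begin{Example}
\begin{enumerate}
\item For any $\Sigma$, the weight $\dist(\cdot,\Sigma)^{-2}$ is regular.
\item Transfer a measure $W\,dx$ on $\R$, with $W$ continuous, to $\T$ by the Cayley transform, so that $\Sigma = \{1\}$. The result is regular if $\inf W > 0$ and $W$ is uniformly doubling on the intervals $\Delta(x, c(1+|x|)W(x)^{-1/2})$ for some $c>0$. This holds for every doubling weight that is bounded below, for instance $(1+|x|)^{\kappa}$ with $\kappa \ge 0$ or $\log(2+|x|)$. It also holds for $e^{|x|}$ and $\exp e^{|x|}$.
\item Each of the explicit weights just listed satisfies $\sup_I w \le C\inf_I w$ whenever $\sigma(I) \le 3$. Any regular weight with this property is comparable to $|v'|$ for a Blaschke product $v$. Indeed, cut $U$ into arcs $I_n$ with $\sigma(I_n) = 1$, choose $x_n \in I_n$, and take the zeros $e^{ix_n - |I_n|}$. For $x \in I_n$, the $n$th term of \eqref{derivative} is comparable to $1/|I_n| \asymp w(x)$, and its two neighbors are $O(1/|I_n|)$. The remaining terms add up to at most $C\int_{|x-t| \ge c|I_n|} (x-t)^{-2}dt = O(1/|I_n|)$.
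\end{enumerate}
\end{Example}

From now on $w$ is regular. The letters $c$ and $C$ denote positive constants that may depend on $w$ and may change from line to line. Define
$$R(x) = \sup_{t \in U} \big(\eta w(t)^{-1/2} - |x-t|\big)^+.$$
After decreasing $\eta$ we may assume that $R \le 1$. The function $R$ is $1$-Lipschitz, and
\begin{equation}\label{R}
R \le \dist(\cdot,\Sigma), \qquad w \ge \eta^2/R^2 \quad \text{on } U.
\end{equation}
Hence $\sigma$ is infinite near both ends of each component of $U$.

Call an interval \emph{tame} if it lies in some $\Delta(x,R(x)/2)$. Repeated bisection shows that there are exponents $0 < \alpha < 1 \le \beta$ with
\begin{equation}\label{doubling}
c\Big(\frac{|J|}{|I|}\Big)^{\beta} \le \frac{\sigma(J)}{\sigma(I)} \le C\Big(\frac{|J|}{|I|}\Big)^{\alpha} \qquad \text{whenever } J \subset I \text{ and } I \text{ is tame}.
\end{equation}
We put $\theta = 2\beta/(2\beta+1) < 1$.

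For an arc $I$ let $d_I(x) = |I| + \dist(x,I)$. Suppose that $x$ and $\ell,b>0$ are given, and that each member of a disjoint family of arcs satisfies
\begin{equation}\label{tail}
d_I(x) \ge \ell, \qquad \frac{|I|}{d_I(x)} \le C\Big(\frac{\ell}{d_I(x)}\Big)^{b}.
\end{equation}
Then, with a final bound independent of $x$ and $\ell$,
\begin{equation}\label{tailsum}
\sum_I \frac{|I|^2}{d_I(x)^2} \le C\int_{\R} \frac{\ell^b\,dt}{\max(\ell,|x-t|)^{1+b}} \le C_b.
\end{equation}

\section{The density}

\begin{Definition}\label{density}
A family of disjoint arcs, each with closure in $U$, is \emph{long} if $\sum |I|\sigma(I) = \infty$. Given a positive measure $\lambda$ on $U$, call an arc $I$ \emph{$d$-dense} if $\lambda(I) \ge d\sigma(I)$. The \emph{density} $D(\lambda)$ is the supremum of those $d \ge 0$ for which there is a long family of $d$-dense arcs. If $\lambda$ is not locally finite on $U$, we put $D(\lambda) = \infty$.
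\end{Definition}

When $\sigma$ corresponds to Lebesgue measure on $\R$, this is the effective density of Beurling and Malliavin.

Call an arc $I$ \emph{small} if $|I| \le R/100$ everywhere on $I$. If $Q\subset U$ is one half of an arc that is not small, then $R \le 202|Q|$ on $Q$, and so \eqref{R} gives
\begin{equation}\label{half}
|Q|\sigma(Q) \ge c.
\end{equation}
The next two propositions contain all that we need to know about the density.

\begin{Proposition}\label{low}
Suppose that $D(\lambda) < d$ and $\delta > 0$. There is a compact set $X \subset U$ such that
$$\int_{U \setminus X} g\,d\lambda \le d\int g\,d\sigma + L\delta$$
for every $L$ and every $L$-Lipschitz $g \ge 0$ with compact support in $U$.
\end{Proposition}

\begin{proof}
The maximal small dyadic arcs $Q$ form a locally finite partition of $U$. By \eqref{half}, only finitely many of them are $d$-dense. On each of the others, apply the rising sun lemma to the primitive of $\lambda - d\sigma$, whose jumps are all upward. This gives disjoint arcs $I \subset Q$ with $\lambda(I) = d\sigma(I)$ such that $\lambda \le d\sigma$ on the rest of $Q$. The family of all these arcs is not long. Hence, after discarding finitely many more $Q$, we have $d\sum|I|\sigma(I) < \delta$. Let $X$ be the closure of the union of all the discarded $Q$, including the $d$-dense ones. It remains to observe that
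$$\int_I g\,d\lambda - d\int_I g\,d\sigma \le L|I| \cdot d\sigma(I). \qedhere$$
\end{proof}

\begin{Proposition}\label{high}
Suppose that $\lambda$ is locally finite and $D(\lambda) > d$. For every compact $X \subset U$ there is a finite family of small $d$-dense arcs $I \subset U \setminus X$ such that the arcs $2I$ are disjoint and
$$\sum_I |I|\sigma(I) \ge c, \qquad \sup_x \sum_I \frac{|I|^2}{d_I(x)^2} \le C,$$
where $c$ and $C$ do not depend on $X$.
\end{Proposition}

\begin{proof}
Take a long family of $d$-dense arcs. Replace each arc by a $d$-dense half of itself, repeatedly, until it is small and $|I|\sigma(I) \le 1$. An arc that has been changed ends with $|I|\sigma(I) \ge c$, by \eqref{half} or \eqref{doubling}. Thus the new family is long. Its members that meet $X$ lie in a compact subset of $U$ and make a finite contribution to the sum. We can therefore choose a finite subfamily in $U \setminus X$ with $1 \le \sum|I|\sigma(I) \le 2$.

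Write $R_J$ for the value of $R$ at the center of $J$. Go through the subfamily in order of decreasing length, and keep $I$ unless some previously kept $J$ satisfies
\begin{equation}\label{discard}
\dist(I,J) \le \min\big\{R_J/10,\; 2|J|(|J|/|I|)^{1/(2\beta)}\big\}.
\end{equation}
The right side is at least $2|J|$, so the doubles of the kept arcs are disjoint. The arcs discarded on account of $J$ for which $2^{-k-1}|J| < |I| \le 2^{-k}|J|$ lie, together with $J$, in a tame interval of length at most $C2^{k/(2\beta)}|J|$. By \eqref{doubling}, they contribute at most $C2^{-k/2}|J|\sigma(J)$ to the sum. Summing over $k$, we find that the kept arcs satisfy $\sum|J|\sigma(J) \ge c$.

Now fix $x$. If $d_J(x) \ge R_J/20$, then $|J|^2/d_J(x)^2 \le C|J|\sigma(J)$ by \eqref{R}, so these terms have a bounded sum. Let $I_0$ be a kept arc for which $\ell = d_{I_0}(x)$ is least, and let $J$ be a kept arc with $d_J(x) < R_J/20$. If $|J| > \ell$, then $J$ was kept before $I_0$ and $\dist(I_0,J) \le 2d_J(x)<R_J/10$. The failure of \eqref{discard} then gives $d_J(x) \ge |J|(|J|/\ell)^{1/(2\beta)}$, that is,
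$$|J| \le \ell^{1-\theta}d_J(x)^{\theta}.$$
This inequality is clear if $|J| \le \ell$. Hence \eqref{tail} holds with $b=1-\theta$, and \eqref{tailsum} completes the proof.
\end{proof}

\section{Test functions}\label{S:test}

\begin{Definition}
Let $\GG$ be the set of continuous functions $G \ge 0$ with compact support in $U$ such that $\Lambda G \le 1$ on $\T$ in the sense of distributions.
\end{Definition}

For continuous real $G$, the inequality $\Lambda G \le 1$ holds if and only if $G \le P_yG + y$ for all $y > 0$. It follows that $G^+ \in \GG$ whenever $G \in C_c^{\infty}(U)$ is real and $\Lambda G \le 1$. Also, $s\GG \subset \GG$ for $0 \le s \le 1$.

To $G \in \GG$ we attach the positive measure $\nu = 1 - \Lambda G$ and the positive harmonic function
$$F(x,y) = P_yG(x) + y.$$
Since $F_y = P_y\nu \ge 0$, the function $F$ increases with $y$. Harnack's inequality $|\nabla F| \le F/y$ yields
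\begin{equation}\label{harnack}
yF_y(x,y) \le F(x,y), \qquad F(t,y) \le e^{|x-t|/y}F(x,y).
\end{equation}

\begin{Proposition}\label{local}
If $G \in \GG$, $\Delta = \Delta(x,r)$ is tame, and $0 < \delta \le 1$, then
$$\frac{1}{\sigma(\Delta)}\int_{\Delta} \big(F(t,\delta r) - G(t)\big)\,d\sigma(t) \le C\delta^{\alpha}\, rF_y(x,r).$$
\end{Proposition}

\begin{proof}
From $F_y = P_y\nu$ we obtain
\begin{align*}
F(t,\delta r) - G(t) &= \frac{1}{2\pi}\int_{\R} \log\Big(1 + \frac{\delta^2r^2}{(t-s)^2}\Big)d\nu(s),\\
rF_y(x,r) &= \frac{1}{\pi}\int_{\R} \frac{r^2\,d\nu(s)}{r^2+(x-s)^2}.
\end{align*}
It suffices to bound the $\sigma$-average of the logarithm over $t\in\Delta$ by $C\delta^{\alpha}r^2/(r^2+(x-s)^2)$. This is immediate if $|x-s| \ge 2r$. For the other $s$, note that $\sigma(\Delta \cap \Delta(s,q)) \le C(q/r)^{\alpha}\sigma(\Delta)$ for all $q > 0$. The average is therefore at most
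$$C\int_0^{\infty} \Big(\frac{q}{r}\Big)^{\alpha}\frac{2\delta^2r^2}{q(q^2+\delta^2r^2)}\,dq \le C\delta^{\alpha}. \qedhere$$
\end{proof}

We come to the main estimate. Its two essential features are that the constant in the last inequality is close to one, and that $L$ does not depend on $G$.

\begin{Theorem}\label{key}
There is a $\tau > 0$ with the following property. For every $\eps > 0$ there is an $L$ such that each $G \in \GG$ with $\int G\,d\sigma \le \tau$ admits an $L$-Lipschitz function $g$, with compact support in $U$, satisfying
$$P_yG(x) \le g(x) + Ly \quad (x\in\R,\ y \ge 0), \qquad \int g\,d\sigma \le (1+\eps)\int G\,d\sigma.$$
\end{Theorem}

\begin{proof}
We first attach a length scale to each point. The quotient
\begin{equation}\label{quotient}
\frac{P_yG(x)}{y} = \frac{1}{\pi}\int_{\R} \frac{G(t)\,dt}{(x-t)^2+y^2}
\end{equation}
decreases with $y$. Let $\rho(x)$ be the infimum of those $y > 0$ for which it is at most $1$. Then $\rho$ is lower semicontinuous, and
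\begin{equation}\label{rho}
F(x,y) \le 2y \quad \text{for } y \ge \rho(x), \qquad G \le 2\rho.
\end{equation}
If $\rho(x) > 0$, then \eqref{quotient} equals $1$ at $y = \rho(x)$. In this case, say that $t\in\R$ is \emph{near} $x$ if
$$|x-t| + \rho(x) \le R(t)/100.$$
For all other $t$ we have $(x-t)^2 + \rho(x)^2 \ge c((x-t)^2 + R(t)^2)$. Summing over periods and using \eqref{R}, we see that these $t$ contribute at most $C\int GR^{-2}dt \le C\tau$ to \eqref{quotient} at $y=\rho(x)$. Fix $\tau$ so that this is at most $1/4$. The points near $x$ then contribute at least $3/4$. In particular, some point of the support of $G$ is near $x$. Consequently $\rho \le R/99$, and $\{\rho > 0\}$ has compact closure in $U$.

For $k \ge 0$ put $r_k = 2^{-k}$ and $E_k = \{r_k/2 < \rho \le r_k\}$. Note that $r_k \le R/49$ on $E_k$. For $E \subset E_k$, let $E^*$ denote the $r_k$-neighborhood of $E$. Each $\sigma(E_k^*)$ is finite, and we claim that
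\begin{equation}\label{claim}
\sum_k r_k\sigma(E_k^*) \le C\int G\,d\sigma.
\end{equation}

Let $m$ be a positive integer, to be chosen below. For $l \le k-m$, let $E_{k,l}$ be the set of those $x \in E_k$ for which some $t \in E_l$ satisfies
$$|x-t| \le \min\big\{R(t)/100,\; r_l2^{(k-l)/(2\beta)}\big\}.$$
If $\{t_j\}$ is a maximal $r_l$-separated subset of $E_l$, then $E_{k,l}^*$ is covered by the tame intervals with centers $t_j$ and radii $\min\{R(t_j)/2,\,3r_l2^{(k-l)/(2\beta)}\}$. The intervals $\Delta(t_j,r_l)$ lie in $E_l^*$ and have overlap at most two. Hence \eqref{doubling} gives
\begin{equation}\label{dominated}
\sigma(E_{k,l}^*) \le C2^{(k-l)/2}\sigma(E_l^*),
\end{equation}
with $C$ independent of $m$.

Next let $x \in E_k' := E_k \setminus \bigcup_{l \le k-m} E_{k,l}$ and write $r = r_k$. Suppose that $t \in E_l$ is near $x$. Then either $l > k-m$ or $|x-t| > r_l(r_l/r)^{1/(2\beta)}$. By \eqref{rho}, every $t$ near $x$ therefore satisfies
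$$G(t) \le 2^{m+1}r + 2r(|x-t|/r)^{\theta}.$$
Since $\theta < 1$, there is an $N = N(m)$ such that the points $t$ near $x$ with $|x-t| > Nr$ contribute at most $1/4$ to \eqref{quotient} at $y=\rho(x)$. The remaining points near $x$ contribute at least $1/2$. The kernel in \eqref{quotient} has total integral $1/\rho(x)$, so there is an $x'$ near $x$ with
$$|x-x'| \le Nr, \qquad G(x') \ge \rho(x)/2 \ge r/4.$$

We now show that $G$ is large on a set of substantial measure around $x'$. By \eqref{harnack} and \eqref{rho}, $\int_0^r F_y(x',y)\,dy \le F(x',r) \le 2e^Nr$. Thus for any $s \in (0,1)$ there is a $y \in [sr,r]$ with
$$yF_y(x',y) \le \frac{2e^Nr}{\log(1/s)}.$$
Because $x'$ is near $x$, the interval $\Delta(x',|x-x'|+r)$ is tame. It contains both $\Delta(x,r)$ and $\Delta' = \Delta(x',y)$. For $t\in\Delta'$ we have $F(t,y) \ge G(x')/e \ge r/11$. If $s = s(m)$ is small enough, Proposition \ref{local} with $\delta=1$ shows that the $\sigma$-average of $F(t,y) - G(t)\ge0$ over $\Delta'$ is at most $r/44$. Hence $G \ge r/22$ on at least half of $\Delta'$, as measured by $\sigma$. By \eqref{doubling},
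$$\sigma(\Delta(x,2r)) \le C_m\,\sigma\big(\{G \ge r/22\} \cap \Delta(x,(N+1)r)\big).$$
Summing over a maximal $r$-separated subset of $E_k'$, we obtain
\begin{equation}\label{free}
\sigma((E_k')^*) \le C_m\,\sigma(\{G \ge r_k/22\}).
\end{equation}

Let $S$ be any partial sum of the series in \eqref{claim}. Multiply \eqref{dominated} and \eqref{free} by $r_k$ and add. The sum of those $r_k$ with $r_k\le 22G(t)$ is at most $44G(t)$, so
$$S \le C2^{-m/2}S + C_m\int G\,d\sigma.$$
Choosing $m$ with $C2^{-m/2} \le 1/2$ proves \eqref{claim}.

Finally, let $0 < \delta < 1$, put $L = 2e/\delta^2$, and define
$$g(x) = \sup_{t \in \R,\ s \ge 0}\big(P_sG(t) - L|t+is-x|\big).$$
This function is $L$-Lipschitz and satisfies $P_yG(x) \le g(x)+Ly$; in particular $g\ge G$. Write $q = |t+is-x|$. If $q>0$ and $q \ge \delta^2\rho(x)$, then \eqref{harnack} and \eqref{rho} give
$$P_sG(t) \le F(t,q/\delta^2) \le eF(x,q/\delta^2) \le Lq.$$
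It follows that $g(x) = 0$ when $\rho(x) = 0$, so $g$ has compact support in $U$. If $x \in E_k$ and $q < \delta^2r_k$, then
$$P_sG(t) \le F(t,\delta r_k) \le e^{\delta}F(x,\delta r_k) \le F(x,\delta r_k) + 4\delta r_k.$$
Therefore $g - G \le F(\cdot,\delta r_k) - G + 4\delta r_k$ on $E_k$. Cover $E_k$ by intervals $\Delta(x_j,r_k)$, with $x_j \in E_k$, having overlap at most two. Since $r_kF_y(x_j,r_k) \le F(x_j,r_k)\le 2r_k$, Proposition \ref{local} yields
$$\int_{E_k}(g-G)\,d\sigma \le C\delta^{\alpha}r_k\sigma(E_k^*).$$
By \eqref{claim}, $\int(g-G)\,d\sigma \le C\delta^{\alpha}\int G\,d\sigma$. It remains to choose $\delta$ with $C\delta^{\alpha} \le \eps$.
\end{proof}

\section{Partial orders and densities}

We need one more ingredient, which converts a phase into a bounded analytic function. Atomization arguments of this kind are well known; compare \cite{LS,BH,Berg}.

\begin{Proposition}\label{atom}
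Let $\gamma$ be real and locally absolutely continuous on $U$, with $c_0w \le \gamma' \le w$ for some $c_0 > 0$. There are an outer function $\Psi \in H^{\infty}$ and a point $\zeta \in \T$ such that $\Psi/\overline{\Psi} = e^{i\gamma}$ almost everywhere and $\Psi/(z-\zeta) \in H^{\infty}$.
\end{Proposition}

\begin{proof}
Constants in this proof may depend on $c_0$. The points where $\gamma \in 2\pi\Z$ divide $U$ into arcs $I$ with $2\pi \le \sigma(I) \le 2\pi/c_0$. Let $\mu_I$ be the probability measure $\gamma'dx/2\pi$ on $I$ and let $x_I$ be its barycenter. Let $s$ agree on each $I$ with the primitive of $\mu_I - \delta_{x_I}$ that vanishes at the endpoints. Then $|s| \le 1$ and $e^{2\pi is} = e^{i\gamma}$. The outer function $\Psi = \exp(\pi i(s+i\widetilde{s}))$ satisfies $\Psi/\overline{\Psi} = e^{i\gamma}$, and $\log|\Psi| = \sum_I k_I$ in $L^2$, where
$$k_I(x) = \int_I \log\Big|\frac{e^{ix}-e^{ix_I}}{e^{ix}-e^{it}}\Big|\,d\mu_I(t).$$
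Each function $k_I - \log|e^{ix}-e^{ix_I}|$ is bounded, since $\mu_I$ has bounded density. It therefore suffices to bound $\sum_I k_I^+$ on $U$, and we may omit finitely many arcs in doing so. We can then take $\zeta = e^{ix_I}$ for any $I$.

By \eqref{R}, $\sigma(\Delta(x_I,R(x_I)/2)) \ge c/R(x_I)$. Apply \eqref{doubling} to the part of $I$ in this interval. When $R(x_I)$ is small enough, which excludes only finitely many $I$, we find that $I$ is tame and
\begin{equation}\label{cell}
|I| \le CR(x_I)^{1+1/\beta}.
\end{equation}
For these arcs, $k_I(x) \le C|I|^2/d_I(x)^2$. When $\dist(x,I) \le |I|$, this follows from $\mu_I(\Delta(x,q)) \le C(q/|I|)^{\alpha}$. Otherwise it follows from Taylor's formula at the barycenter.

Fix $x \in U$ and abbreviate $d_I = d_I(x)$. If $d_I \ge R(x_I)/10$, then $|I|/d_I \le Cd_I^{1/\beta}$ by \eqref{cell}. These arcs contribute at most $C\int_{-\pi}^{\pi}|t|^{1/\beta-1}dt$ to $\sum|I|^2/d_I^2$. For each of the other arcs, the interval $J = \Delta(x,d_I)$ is tame and contains $I$ up to an endpoint. Define $\ell$ by $\sigma(\Delta(x,\ell)) = 1$. Then $\ell < d_I$, and two applications of \eqref{doubling} give
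$$1 \le C(\ell/d_I)^{\alpha}\sigma(J) \le C(\ell/d_I)^{\alpha}(d_I/|I|)^{\beta}.$$
This is \eqref{tail} with $b = \alpha/\beta$, and \eqref{tailsum} finishes the proof.
\end{proof}

For an inner function $u$, let $\lambda_u$ be the measure $|u'|\,dx$ on $U$. If $u$ is a Blaschke product with zero sequence $Z$, write its nonzero zeros as $e^{ix_n-y_n}$ and put
$$\lambda_Z = 2\pi\sum_{x_n \in U}\delta_{x_n}.$$
Note that $\sum y_n<\infty$, and that the zero $e^{ix_n-y_n}$ contributes $2\pi P_{y_n}G(x_n)$ to $\int G|u'|\,dx$.

\begin{Theorem}\label{main}
Let $v = e^{i\psi}$ be regular, with $w=\psi'$, and let $u$ be any inner function. Let $\lambda = \lambda_u$. If $u$ is a Blaschke product, one may instead take $\lambda = \lambda_Z$.
\begin{enumerate}
\item If $D(\lambda) < 1$, then $\Ker T_{u\overline{v}}$ contains a nonzero bounded function.
\item If $D(\lambda) > 1$, then there is no nonzero $\phi \in N^+$, locally integrable on $U$, with $v\overline{u\phi} \in N^+$.
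\end{enumerate}
Consequently,
$$\inf\{t > 0 : \Ker T_{u\overline{v}^t} \ne \{0\}\} = D(\lambda).$$
\end{Theorem}

\begin{proof}
The formula follows from (1) and (2), since replacing $v$ by $v^t$ preserves regularity and divides the density by $t$.

(1) Since $\lambda$ is locally finite, $u$ is analytic across $U$. Choose $d > D(\lambda)$ and $\eps > 0$ so that $t := d(1+\eps) + 2\eps < 1$. We first prove that, for some constant $C_0$,
\begin{equation}\label{dual}
\int G|u'|\,dx \le t\int G\,d\sigma + C_0, \qquad G \in \GG.
\end{equation}
Take $\tau$ and $L$ from Theorem \ref{key}, and take $X$ from Proposition \ref{low} with $\delta = \eps\tau/(2L)$. Suppose that $\int G\,d\sigma \le \tau$ and let $g$ be the function given by Theorem \ref{key}. Then
$$\int G|u'|\,dx \le \int_{U \setminus X} g\,d\lambda + L\delta + N\max G,$$
with $N$ independent of $G$. If $\lambda = \lambda_u$, this holds with $N = \lambda(X)$. If $\lambda = \lambda_Z$, set aside finitely many zeros, including those at the origin, so that the others satisfy $x_n \notin X$ and $2\pi\sum y_n \le \delta$, and use $P_{y_n}G(x_n) \le g(x_n)+Ly_n$. In both cases it follows that
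$$\int G|u'|\,dx \le d(1+\eps)\int G\,d\sigma + \eps\tau + N\max G.$$
If $\int G\,d\sigma > \tau$, apply this to $\tau G/\int G\,d\sigma \in \GG$ and scale back. For every $G \in \GG$ we obtain
\begin{equation}\label{almost}
\int G|u'|\,dx \le (t-\eps)\int G\,d\sigma + \eps\tau + N\max G.
\end{equation}

To remove the last term, let $a$ be the mean value of $G$. Comparing Fourier coefficients gives
$$G(x) = a + \frac{1}{\pi}\int \log|e^{ix}-e^{is}|\,d\nu(s), \qquad \nu(\T) = 2\pi.$$
Thus $\max G \le a + 2\log 2$ and $\|G-a\|_{1} \le C$. Since $\sigma(U) = \infty$, there is a bounded function $w_1$ with $0 \le w_1 \le w$ and $\eps\int w_1\,dx = N$. Then
$$\eps\int G\,d\sigma \ge Na - C\|w_1\|_{\infty} \ge N\max G - C_1,$$
with $C_1$ independent of $G$. Together with \eqref{almost}, this proves \eqref{dual}.

If $G \in C_c^{\infty}(U)$ is real and nonzero, then $\max\Lambda G > 0$. Applying \eqref{dual} to $G^+/\max\Lambda G$, we get
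$$\int G|u'|\,dx \le t\int G^+d\sigma + C_0\max(\Lambda G)^+.$$
The right side is a sublinear functional of the pair $(G,\Lambda G)$ in the real space $L^1(\sigma) \oplus C(\T)$. By the Hahn--Banach theorem, there are a function $\omega$ with $0 \le \omega \le t$ and a finite positive measure $h$ on $\T$ such that
$$\int G|u'|\,dx = \int G\omega\,d\sigma + \int \Lambda G\,dh, \qquad G \in C_c^{\infty}(U).$$
In other words, the conjugate distribution $\widetilde{h}$ is a locally Lipschitz function on $U$ with derivative $|u'| - \omega w$. Put
$$\Phi(z) = \exp\Big(-\frac{1}{4\pi}\int\frac{e^{is}+z}{e^{is}-z}\,dh(s)\Big).$$
Then $0 < |\Phi| \le 1$ on $\D$. The Poisson integral of $\widetilde{h}$ converges to $\widetilde{h}$ on $U$, so $\overline{\Phi}/\Phi = e^{i\widetilde{h}}$ almost everywhere. Hence $v\overline{u}\,\overline{\Phi}/\Phi = e^{i\gamma}$, where
$$\gamma = \psi - \arg u + \widetilde{h}, \qquad (1-t)w \le \gamma' = (1-\omega)w \le w.$$
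Take $\Psi$ and $\zeta$ from Proposition \ref{atom}. Then $u\overline{v}\,\Phi\Psi = \overline{\Phi\Psi}$. The nonzero bounded function $\phi = \Phi\Psi/(z-\zeta)$ therefore satisfies $u\overline{v}\phi = -\overline{\zeta z\phi}$, and so it belongs to $\Ker T_{u\overline{v}}$.

(2) Suppose that such a $\phi$ exists and let $O$ be its outer factor. Then $v\overline{O} = uJO$ for some inner function $J$. We claim that $u$ is analytic across $U$ and that, in the sense of distributions,
\begin{equation}\label{jensen}
2\Lambda\log|O| \le w - |u'| \quad \text{on } U.
\end{equation}
Let $I$ be an open arc with closure in $U$, and choose a real $\psi_1 \in C^1(\T)$ that agrees with $\psi$ on $I$. The function $Q = \exp(\frac{i}{2}(\psi_1+i\widetilde{\psi}_1))$ is invertible in $H^{\infty}$. On $I$ it satisfies $Q/\overline{Q} = v$ and $2\Lambda\log|Q| = w$. Thus $O_1 = O/Q$ satisfies $\overline{O_1} = uJO_1$ on $I$.

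Being outer and integrable on $I$, the function $O_1$ is the product of an $H^1$ function and a function analytic across $I$. By Morera's theorem, $O_1$ and $uJO_1$ continue analytically across $I$, and hence so do the inner factors $u$ and $J$. The argument of $O_1$ on $I$ jumps by $-k\pi$ at a zero of order $k$, and between zeros its derivative is $-(|u'|+|J'|)/2$. Hence $2\Lambda\log|O_1| \le -|u'|$ on $I$, which proves the claim. In particular, $\lambda$ is locally finite.

Choose $1 < d < D(\lambda)$ and $0 < \eps < 1$. Let $\chi$ be a smooth function on $\R$ with $0 \le \chi \le 1$, equal to $1$ for $|x| \le 1/2$ and to $0$ for $|x| \ge (1+\eps)/2$. Given a compact $X \subset U$, take the arcs of Proposition \ref{high}, denote their centers by $c_I$, and put
$$S = \sum_I|I|\sigma(I), \qquad H(x) = \sum_I\frac{|I|^2}{d_I(x)^2}, \qquad G(x) = \sum_I|I|\,\chi\Big(\frac{x-c_I}{|I|}\Big),$$
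with $G$ extended periodically. The derivative of the Hilbert transform of $\chi$ is $O((1+x^2)^{-1})$, so $|\Lambda G| \le C_{\eps}H$. Now let $X$ increase to $U$. The functions $H$ remain uniformly bounded, and $\int H\,dx \le C|U \setminus X| \to 0$. Since $\log|O| \in L^1$, inequality \eqref{jensen} gives
\begin{equation}\label{upper}
\int G(|u'|-w)\,dx \le -2\int \log|O|\,\Lambda G\,dx = o(1).
\end{equation}

On the other hand, $\int G\,d\sigma \le (1+C\eps^{\alpha})S$ by \eqref{doubling}, and
$$\int G|u'|\,dx \ge (1-\eps)\,dS - o(1).$$
This is clear if $\lambda = \lambda_u$. If $\lambda = \lambda_Z$, note that $G\ge0$ and $|G'| \le C_{\eps}$, so $P_yG(x) \ge (1-\eps)G(x) - C'_{\eps}y$. Sum this over the zeros with $x_n \in U \setminus X$, for which $\sum y_n = o(1)$. Since $S \ge c$, these estimates contradict \eqref{upper} once $\eps$ is so small that $(1-\eps)d > 1+C\eps^{\alpha}$.
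\end{proof}

Theorem \ref{main} and Proposition \ref{known} give the following.

\begin{Corollary}\label{order}
Suppose that $A,B \in \VV_1$ have inner Liv\v{s}ic functions $u$ and $v$, and that $v$ is regular. If $D(\lambda_u) < 1$, then $A \quasi B$ and there is a bounded nonzero multiplier from $\K_u$ to $\K_v$. If $D(\lambda_u) > 1$, then $A \not\quasi B$.
\end{Corollary}

Since $u\Ker T_{u\overline{v}} = \K_v \cap uH^2$, we also obtain the completeness theorem.

\begin{Corollary}
Let $v$ be a regular inner function and let $Z$ be a Blaschke sequence. Then $Z$ is a set of uniqueness for $\K_v$ if $D(\lambda_Z) > 1$, and it is not one if $D(\lambda_Z) < 1$.
\end{Corollary}

For the weights $(1+|x|)^{\kappa}$ on $\R$, regularity means $\kappa \ge 0$, and the theorem of Makarov and Poltoratski is known not to extend to negative $\kappa$ \cite[\S1.5]{MP}. The next example shows that a lower bound on the phase derivative does not suffice without doubling.

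\begin{Example}\label{irregular}
On the upper half plane, let $b$ be the Blaschke product with zeros $z_n = n + ie^{-n^2}$, $n \in \Z$, and let
$$u = e^{3\pi iz}, \qquad v = e^{2\pi iz}b.$$
Then $|v'| \ge 2\pi$ on $\R$, and $\sigma(I) = 4\pi l + O(1)$ for every real interval $I$ of length $l$. Intervals of bounded $\sigma$-measure cannot form a long family, so Definition \ref{density} gives $D(\lambda_u) \le 3/4$.

Nevertheless, there is no nonzero multiplier from $\K_u$ to $\K_v$. If there were, then $\K_v = \K_{e^{2\pi iz}} \oplus e^{2\pi iz}\K_b$ would contain a nonzero function divisible by $e^{5\pi iz/2}$, because $\K_u$ does. Some nonzero $f \in \K_b$ would then have a Fourier transform vanishing on $(0,\pi/2)$. But $\{z_n\}$ is an interpolating sequence, so $f = \sum c_ne^{-n^2/2}(z-\overline{z_n})^{-1}$ with $(c_n) \in \ell^2$. On $(0,\infty)$ the Fourier transform of $f$ is therefore the restriction of an entire function, which forces $f=0$.
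\end{Example}

\section{Majorants}

We now prove the analogue of the multiplier theorem of \cite{BM1}. Recall that $\Ker T_{\overline{v}} = \K_v$ when $v$ is inner. The hypotheses below are unchanged if $v$ is replaced by $v^{t}$, however small $t>0$ may be.

\begin{Theorem}\label{majorant}
Let $v=e^{i\psi}$ be regular, with $w=\psi'$. Let $\Omega \ge 0$ be locally Lipschitz on $U$ and satisfy $|\Omega'| \le C_0w$ for some $C_0 \ge 1$. There is a nonzero $f \in \Ker T_{\overline{v}}$ with $|f| \le e^{-\Omega}$ almost everywhere if and only if $\Omega \in L^1(\T)$.
\end{Theorem}

\begin{proof}
Necessity follows from the integrability of $\log|f|$. For the converse, cut $U$ into arcs $I_n$, $n\ge1$, with $\sigma(I_n) = 4\pi$, and let $x_n$ be their centers. Let $(y_n)$ be any positive summable sequence, and let $Z$ consist of the points $a_n = e^{ix_n-y_n}$. Since $\lambda_Z(I) \le \sigma(I)/2 + 4\pi$, every $\frac34$-dense arc has $\sigma(I) \le 16\pi$. Hence $D(\lambda_Z) \le 3/4$. By Theorem \ref{main}, there is a nonzero $f_0 \in \Ker T_{\overline{v}}$ that vanishes on $Z$ and satisfies $|f_0| \le 1$.

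We move these zeros to the boundary by means of the factors
$$q_n(z) = |a_n|^{1/2}\,\frac{z-e^{ix_n}}{z-a_n}, \qquad |q_n(e^{ix})|^{-2} \ge 1 + \frac{y_n^2}{(x-x_n)^2}.$$
A Toeplitz kernel is stable under division by $z-a$ at a zero $a\in\D$, and under removal of inner factors. Thus the outer factor of $f_0q_1\cdots q_k$ lies in $\Ker T_{\overline{v}}$. Its modulus at the origin is a fixed positive multiple of $\prod_{n \le k}|a_n|^{1/2}$, which is bounded below. A weak limit point is a nonzero $f \in \Ker T_{\overline{v}}$ with
$$|f(e^{ix})| \le 2^{-\mathcal{N}(x)/2}, \qquad \mathcal{N}(x) = \#\{n : x\in\Delta(x_n,y_n)\}.$$
It therefore suffices to choose $(y_n)$ so that $3\Omega - \mathcal{N}$ is bounded above.

Let $m \ge 5$. If $\Omega(x) \ge 1$, define $r(x)$ by $\sigma(\Delta(x,r(x))) = \Omega(x)/(2C_0)$. Then $\Omega \ge \Omega(x)/2$ on this interval, and so
\begin{equation}\label{mass}
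r\sigma(\Delta(x,r)) \le \int_{\Delta(x,r)}\Omega\,dx, \qquad 0 < r \le r(x).
\end{equation}
For $r = R(x)/(2m)$, the left side is at least $c_m>0$ by \eqref{R}, while the right side tends to zero with $R(x)$. Hence $\Delta(x,mr(x))$ is tame for $x$ outside some compact set $X \subset U$, on which $\Omega$ is bounded.

By Vitali's lemma, there are disjoint intervals $\Delta_j = \Delta(\xi_j,r(\xi_j))$, centered in $\{\Omega \ge 1\} \setminus X$, such that the $5\Delta_j$ cover this set. By \eqref{mass}, $\sum|\Delta_j|\sigma(\Delta_j) < \infty$. Moreover, $\sigma(\Delta_j) \ge 1/(2C_0)$, and $\Omega \le C\sigma(\Delta_j)$ on $5\Delta_j$ with $C$ independent of $m$. By \eqref{doubling}, the number $N_j$ of points $x_n$ in $m\Delta_j$ satisfies
$$cm^{\alpha}\sigma(\Delta_j) - 2 \le N_j \le C_m\sigma(\Delta_j).$$
Fix $m$ so large that $N_j \ge 3\Omega$ on $5\Delta_j$ for all $j$, and put
$$y_n = |I_n| + \sum_{j:\,x_n \in m\Delta_j} m|\Delta_j|.$$
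Then $\sum y_n \le 2\pi + m\sum N_j|\Delta_j| < \infty$, and $\mathcal{N} \ge N_j \ge 3\Omega$ on each $5\Delta_j$, as required.
\end{proof}

\section{Zero sets and equivalence classes}

In this section we make no assumption of regularity. Poltoratski \cite{Pol} defines the \emph{dominance set} $\mathcal{D}(u)$ to be the set of inner functions that divide some nonzero member of $\K_u$. His \emph{Toeplitz order} compares inner functions by inclusion of these sets, and he relates it to equality and inclusion of de Branges spaces. We show that it is the same as the order $\quasi$.

\begin{Theorem}\label{zeros}
For nonconstant inner functions $u$ and $v$, the following are equivalent:
\begin{enumerate}
\item there is a nonzero multiplier from $\K_u$ to $\K_v$;
\item $\mathcal{D}(u) \subset \mathcal{D}(v)$;
\item every subset of $\D$ that is a set of uniqueness for $\K_v$ is a set of uniqueness for $\K_u$.
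\end{enumerate}
\end{Theorem}

\begin{proof}
Multipliers lie in $H^2$, so (1) implies (2), and (2) clearly implies (3). Assume (3) and put
$$\mathcal{M} = \{\phi \in N^+ : v\overline{u\phi} \in N^+,\ \phi(0) = 1\}, \qquad \mathcal{W} = \{|f|^2 : f \in \K_u\}.$$
For $W \in \mathcal{W}$ let $p(W) = \inf_{\phi \in \mathcal{M}}\int|\phi|^2W\,dx$.

We first show that $p(W) < \infty$ for $W\ne0$. Write $W = |f|^2$ with $f \in \K_u$ outer. Then $u\overline{zf} = Jf\in\K_u$ for some inner $J$. By Frostman's theorem there is an $a \in \D$ such that $J_a = (J-a)/q$, where $q = 1-\overline{a}J$, is a constant or a Blaschke product with simple zeros. The nonzero function $(J-a)f \in \K_u$ vanishes at these zeros. By (3), there is an outer function $h$ with $J_ah \in \K_v$. Let $k = v\overline{zJ_ah} \in H^2$ and $\phi = h/(qf)$. Since $J_a = J\overline{q}/q$ on $\T$, we have
$$v\overline{u\phi} = \frac{k}{qf} \in N^+, \qquad \phi f = \frac{h}{q} \in H^2.$$
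Thus $\phi/\phi(0) \in \mathcal{M}$, and $p(W) < \infty$.

Next we use Dyakonov's description of moduli \cite{Dy}:
$$\mathcal{W} = \{W \ge 0 : \overline{z}uW \in H^1\}.$$
Indeed, $\overline{z}u|f|^2 = f \cdot u\overline{zf}$. Conversely, if $\overline{z}uW = JO^2$ with $J$ inner and $O$ outer, then $W = |O|^2$ and $u\overline{zO} = JO$, so $O \in \K_u$. Hence $\mathcal{W}$ is a closed convex cone in $L^1$.

It follows that $p(W) \le M\int W\,dx$ for some $M>0$. Otherwise there would be $W_n \in \mathcal{W}$ with $\int W_n\,dx \le 2^{-n}$ and $p(W_n) \ge n$, and then $p(\sum W_n) = \infty$.

Fix $W_0 \in \mathcal{W}$ that is bounded away from zero and has integral one, for instance a multiple of $|1-\overline{u(0)}u|^2$. By Smirnov's theorem,
$$\mathcal{C} = \Big\{\phi \in \mathcal{M} : \int|\phi|^2W_0\,dx \le 3M\Big\}$$
is a closed bounded convex subset of $H^2$, and so it is weakly compact. Let $\mathcal{W}_1$ be the convex set of bounded $W \in \mathcal{W}$ with $\int W\,dx \le 1$. For each $W \in \mathcal{W}_1$ we have $p(W+W_0) \le 2M$, so some $\phi \in \mathcal{C}$ satisfies $\int|\phi|^2W\,dx \le 3M$. This integral is convex and weakly lower semicontinuous in $\phi$, and linear and $L^\infty$-continuous in $W$. By the minimax theorem \cite{Sion}, a single $\phi \in \mathcal{C}$ serves for all $W \in \mathcal{W}_1$.

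By Proposition \ref{known}, $\phi f \in \K_v$ for every bounded $f \in \K_u$, and we have just shown that $\|\phi f\|^2 \le 3M\|f\|^2$ for these $f$. They are dense in $\K_u$, since they include the span of the reproducing kernels. Thus $\phi$ is a multiplier, and $\phi(0) = 1$.
\end{proof}

\begin{Corollary}
Suppose that $A,B \in \VV_1$ have inner Liv\v{s}ic functions $u$ and $v$. Then $A \quasi B$ if and only if $\mathcal{D}(u) \subset \mathcal{D}(v)$, and $A \sim_q B$ if and only if $\K_u$ and $\K_v$ have the same sets of uniqueness.
\end{Corollary}

\end{document}
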